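\documentclass{elsart}

\usepackage{amssymb,amsmath}

\def\oddg{\mathop{\rm oddg}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}

\begin{document}

\begin{frontmatter}

\title{On the two ends of the spectrum of a regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided version of Serre's theorem which needs no assumption on
cycles: for $\epsilon>0$ and any real $a$ with $0\leq a\leq k-2$, a positive
proportion of the eigenvalues $\lambda$ of every $k$-regular graph satisfy
$|\lambda-a|>(2-\epsilon)\sqrt{k-1-a}$. If $k\geq 50$ and $(a+1)(a+2)>k$, we
show that the lower threshold can be moved further down, to $-k/(a+1)$. When
$a+1$ is a proper divisor of $k$, the second bound is best possible, and so is
the first if $(a+1)(a+2)\leq k$. Together they determine the trade-off between
the two ends of the spectrum asymptotically as $k\rightarrow\infty$. These
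results extend Cioab\u{a}'s theorem on graphs without short odd cycles and
improve recent bounds of Ma, Tang, Wang and Zheng.
\end{abstract}

\end{frontmatter}

\section{Preliminaries}

Graphs are simple, and they are finite unless we say otherwise. The integer $k$
is at least $3$. We write $|X|$ for the order of a graph $X$, $A=A(X)$ for its
adjacency matrix, $d(u,v)$ for the distance between two vertices, and $u\sim v$
if they are adjacent. Eigenvalues are those of $A$, counted with multiplicity.
As in \cite{Ci}, $\lambda_{l}(X)$ and $\mu_{l}(X)$ are the $l$th eigenvalues
from the top and from the bottom, and $\oddg(X)$ is the infimum of the lengths
of the odd cycles of $X$. The \emph{ball} $B_{r}(v)$ is the subgraph induced by
the vertices within distance $r$ of $v$. In a $k$-regular graph it has at most
$3(k-1)^{r}$ vertices. If $\oddg(X)>2r+1$, then no edge of $B_{r}(v)$ joins two
vertices equidistant from $v$, so the ball is bipartite.

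If $X$ is an infinite connected $k$-regular graph, then $A$ is a bounded
self-adjoint operator on the square-summable functions on the vertices. Finitely
supported functions are dense, so the spectrum of $A$ lies in a given closed
interval if and only if the eigenvalues of all the balls around a given vertex
do. We denote the inner product by $f\cdot g$. In any $k$-regular graph,
\begin{equation}\label{form}
f\cdot(kI-A)f=\sum_{uv\in E(X)}(f(u)-f(v))^{2}.
\end{equation}

\section{A two-sided version of Serre's theorem}

By a theorem of Serre (see \cite{DaSaVa,Serre}), a proportion $c(\epsilon,k)>0$
of the eigenvalues of every $k$-regular graph are at least
$(2-\epsilon)\sqrt{k-1}$. Cioab\u{a} \cite{Ci} gave an elementary proof, and
showed that a positive proportion are at most $-(2-\epsilon)\sqrt{k-1}$ provided
that $\oddg(X)$ exceeds some $g(\epsilon,k)$; see also
\cite{Fri,Li,Mohar,Nilli}. The proviso cannot simply be dropped. However, Ma,
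Tang, Wang and Zheng \cite{MTWZ} have shown that it can be traded for
information on the greatest eigenvalues. Our first theorem leads to a stronger
form of this trade.
\begin{thm}\label{two}
For $0<\epsilon\leq \frac{1}{2}$, let
\begin{equation*}
\theta=\sqrt{\epsilon-\epsilon^{2}},\qquad
r=\left\lceil \frac{\pi}{\theta}+\frac{1}{4}\log\frac{2}{\theta}\right\rceil,
\qquad c=\frac{\epsilon^{2}}{6k(k-1)^{r}}.
\end{equation*}
Then for every real $a$ with $0\leq a\leq k-2$, every $k$-regular graph $X$ has
at least $c|X|$ eigenvalues $\lambda$ with
$|\lambda-a|>(2-\epsilon)\sqrt{k-1-a}$.
\end{thm}

The proof rests on three lemmas. Like \cite{Fri,Nilli}, it uses functions which
are constant on the spheres around a vertex. The idea of testing both ends of
the spectrum with such functions at the same time appears in \cite{MTWZ}. Here
we do not prescribe the functions, but eliminate the sizes of the spheres
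between two recurrences.

Fix a vertex $v$ of a $k$-regular graph, finite or infinite. Let $n_{j}$ be the
number of vertices at distance $j$ from $v$, let $e_{j}$ be the number of edges
from these vertices to those at distance $j+1$, and let $b_{j}=e_{j}/n_{j}$.
Note that $e_{j}\geq n_{j+1}$.
\begin{lem}\label{pivots}
Suppose that $n_{r+1}>0$, and let $\sigma>0$ and $\tau>1$.

{\rm (i)} If all the eigenvalues of $B_{r}(v)$ are less than $k-\sigma^{2}$,
then there are $x_{0},\dots,x_{r}\in(0,1)$ with $kx_{0}=\sigma^{2}$ and
\begin{equation*}
b_{j}x_{j}\geq \sigma^{2}+\frac{x_{j-1}}{1-x_{j-1}}\geq(\sigma+1)^{2}x_{j-1}
\qquad(1\leq j\leq r).
\end{equation*}

{\rm (ii)} If all the eigenvalues of $B_{r}(v)$ are greater than $k-\tau^{2}$,
then there are $y_{0},\dots,y_{r}>1$ with $ky_{0}=\tau^{2}$ and
\begin{equation*}
b_{j}y_{j}\leq \tau^{2}-\frac{y_{j-1}}{y_{j-1}-1}\leq(\tau-1)^{2}y_{j-1}
\qquad(1\leq j\leq r).
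\end{equation*}
Moreover, in this case $n_{r+1}\leq\tau^{2}(\tau-1)^{2r}$.
\end{lem}
\begin{pf*}{Proof of Lemma \ref{pivots}}
Apply \eqref{form} to the function equal to $f_{j}$ at distance $j\leq r$ from
$v$ and to $0$ elsewhere. In case (i), the quadratic form
\begin{equation*}
\sum_{j=0}^{r}e_{j}(f_{j}-f_{j+1})^{2}-\sigma^{2}\sum_{j=0}^{r}n_{j}f_{j}^{2}
\qquad(f_{r+1}=0)
\end{equation*}
is positive definite. Its matrix is tridiagonal, and its pivots in Gaussian
elimination are positive. They are $d_{0}=k-\sigma^{2}$ and
$d_{j}=e_{j}+e_{j-1}-\sigma^{2}n_{j}-e_{j-1}^{2}/d_{j-1}$. Write
$d_{j}=e_{j}(1-x_{j})$. Then $x_{j}<1$, $kx_{0}=\sigma^{2}$ and
\begin{equation*}
e_{j}x_{j}=\sigma^{2}n_{j}+e_{j-1}\frac{x_{j-1}}{1-x_{j-1}},
\end{equation*}
so $x_{j}>0$ by induction. In case (ii), the form
$\tau^{2}\sum n_{j}f_{j}^{2}-\sum e_{j}(f_{j}-f_{j+1})^{2}$ is positive
definite. Writing its pivots as $e_{j}(y_{j}-1)$, we get $y_{j}>1$,
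$ky_{0}=\tau^{2}$ and
\begin{equation*}
e_{j}y_{j}=\tau^{2}n_{j}-e_{j-1}\frac{y_{j-1}}{y_{j-1}-1}.
\end{equation*}
In both cases the first inequality follows from $e_{j-1}\geq n_{j}$. The second
follows from the Cauchy--Schwarz inequality in the forms
\begin{equation*}
\frac{\sigma^{2}}{x}+\frac{1}{1-x}\geq(\sigma+1)^{2},\qquad
\frac{1}{y-1}+(\tau-1)^{2}\geq\frac{\tau^{2}}{y}.
\end{equation*}
Finally, $n_{1}y_{0}=\tau^{2}$ and
$n_{j+1}y_{j}\leq n_{j}b_{j}y_{j}\leq(\tau-1)^{2}n_{j}y_{j-1}$, which gives the
bound on $n_{r+1}$.\qed
\end{pf*}

\begin{lem}\label{ball}
Let $\beta\geq 1$, $0<\theta\leq\frac{\pi}{2}$ and
$r\geq\frac{\pi}{\theta}+\frac{1}{4}\log\frac{2}{\theta}$. Then every ball
$B_{r}(v)$ in a $k$-regular graph has an eigenvalue $\lambda$ with
$|\lambda-(k-1-\beta^{2})|\geq 2\beta\cos\theta$.
\end{lem}
\begin{pf*}{Proof of Lemma \ref{ball}}
Define $\sigma>0$ and $\tau>1$ by
\begin{equation*}
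\sigma^{2}=\beta^{2}+1-2\beta\cos\theta,\qquad
\tau^{2}=\beta^{2}+1+2\beta\cos\theta.
\end{equation*}
Then $\sigma^{2}\tau^{2}=(\beta^{2}-1)^{2}+4\beta^{2}\sin^{2}\theta$. Hence
$(\tau-\sigma)^{2}=2(\beta^{2}+1)-2\sigma\tau<4$, and so $\tau-1<\sigma+1$.

Suppose that the lemma fails, so that all the eigenvalues of $B_{r}(v)$ lie in
$(k-\tau^{2},k-\sigma^{2})$. Then $k$ is not among them, so $n_{r+1}>0$ and both
parts of Lemma \ref{pivots} apply. Put $Z_{j}=x_{j}/y_{j}\in(0,1)$. Fix $j$ with
$1\leq j\leq r$, and abbreviate $x_{j-1},y_{j-1},Z_{j-1},Z_{j}$ to $x,y,Z,Z'$.
Since $b_{j}x_{j}=Z'b_{j}y_{j}$, Lemma \ref{pivots} gives
$(\sigma+1)^{2}x\leq Z'(\tau-1)^{2}y$, whence $Z'>Z$. Together with the
Cauchy--Schwarz inequality, it also gives
\begin{equation*}
\tau^{2}Z'-\sigma^{2}\geq\frac{x}{1-x}+\frac{Z'y}{y-1}
=\frac{Z}{(1-x)/y}+\frac{Z'}{(y-1)/y}
\geq\frac{(\sqrt{Z}+\sqrt{Z'})^{2}}{1-Z}.
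\end{equation*}
Let
\begin{equation*}
h_{j}=\frac{\sqrt{Z'}-\sqrt{Z}}{\sqrt{Z'}+\sqrt{Z}}
=\tanh\left(\frac{1}{4}\log\frac{Z'}{Z}\right)\in(0,1).
\end{equation*}
As $(\sqrt{Z}+\sqrt{Z'})^{2}=2(Z+Z')-h_{j}(Z'-Z)$, multiplying by $1-Z$ yields
\begin{equation}\label{riccati}
\tau^{2}ZZ'-(\beta^{2}-1)(Z+Z')+\sigma^{2}\leq(2\beta\cos\theta+h_{j})(Z'-Z).
\end{equation}
Define increasing angles $\alpha_{0},\dots,\alpha_{r}$ in
$(-\frac{\pi}{2},\frac{\pi}{2})$ by
$\tau^{2}Z_{j}-(\beta^{2}-1)=2\beta\sin\theta\tan\alpha_{j}$. Multiplied by
$\tau^{2}/(4\beta^{2}\sin^{2}\theta)$, relation \eqref{riccati} becomes
\begin{equation*}
1+\tan\alpha_{j-1}\tan\alpha_{j}\leq
\left(\cot\theta+\frac{h_{j}}{2\beta\sin\theta}\right)
(\tan\alpha_{j}-\tan\alpha_{j-1}).
\end{equation*}
The cotangent is convex on $(0,\frac{\pi}{2}]$, so
\begin{equation*}
\cot(\alpha_{j}-\alpha_{j-1})\leq\cot\theta+\frac{h_{j}\theta}{2\sin^{2}\theta}
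\leq\cot\left(\theta-\frac{h_{j}\theta}{2}\right).
\end{equation*}
Thus $\alpha_{j}-\alpha_{j-1}\geq\theta(1-\frac{1}{2}h_{j})
\geq\theta(1-\frac{1}{8}\log(Z_{j}/Z_{j-1}))$. Summing over $j$, and using
$Z_{0}=\sigma^{2}/\tau^{2}$ and $Z_{r}<1$, we obtain
\begin{equation*}
\pi>\alpha_{r}-\alpha_{0}>\theta\left(r-\frac{1}{4}\log\frac{\tau}{\sigma}\right).
\end{equation*}
But $2\beta\leq\beta^{2}+1$ implies
$\tau/\sigma\leq\cot(\theta/2)\leq 2/\theta$, so this contradicts the choice of
$r$.\qed
\end{pf*}

\begin{lem}\label{count}
Let $X$ be a $k$-regular graph, $|\lambda|\leq k$ and $\delta>0$. Suppose that
for $N$ vertices $v$, the ball $B_{r}(v)$ has an eigenvalue which is at least
$\lambda+\delta$. Then at least $\delta N/(6k(k-1)^{r})$ eigenvalues of $X$ are
greater than $\lambda$. The same holds with $-A$ in place of $A$.
\end{lem}
\begin{pf*}{Proof of Lemma \ref{count}}
For each of the $N$ vertices, let $f_{v}$ be a corresponding unit eigenvector of
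$B_{r}(v)$, extended by zero. Let $(\varphi_{i})$ be an orthonormal eigenbasis
of $A$, with eigenvalues $\lambda_{i}$. For each $i$,
\begin{equation*}
\sum_{v}(f_{v}\cdot\varphi_{i})^{2}\leq
\sum_{v}\sum_{u\in B_{r}(v)}\varphi_{i}(u)^{2}\leq 3(k-1)^{r}.
\end{equation*}
Therefore
\begin{align*}
\delta N\leq\sum_{v}f_{v}\cdot(A-\lambda I)f_{v}
&=\sum_{i}(\lambda_{i}-\lambda)\sum_{v}(f_{v}\cdot\varphi_{i})^{2}\\
&\leq 6k(k-1)^{r}\,|\{i:\lambda_{i}>\lambda\}|.
\end{align*}
The argument for $-A$ is identical.\qed
\end{pf*}

\begin{pf*}{Proof of Theorem \ref{two}}
Let $\beta=\sqrt{k-1-a}\geq 1$. We have
$2\beta\cos\theta\geq(2-\theta^{2})\beta\geq(2-\epsilon)\beta+\epsilon^{2}$. By
Lemma \ref{ball}, each of the $|X|$ balls of radius $r$ has an eigenvalue which
is at least $a+(2-\epsilon)\beta+\epsilon^{2}$ or at most
$a-(2-\epsilon)\beta-\epsilon^{2}$. Apply Lemma \ref{count} with
$\delta=\epsilon^{2}$ to the balls of each kind, and add the two bounds.\qed
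\end{pf*}

Taking $a=0$ in this proof recovers the theorems of Serre and Cioab\u{a}.
Indeed, by the Perron--Frobenius theorem the eigenvalue supplied by Lemma
\ref{ball} can then be taken positive, and if $\oddg(X)>2r+1$ it can also be
taken negative. In both cases we get the constant
$c=(k-1)^{-\pi/\sqrt{\epsilon}-O(\log(1/\epsilon))}$. The packings of balls used
in \cite{Fri,Mohar,Nilli} lead to about twice this exponent. For the greatest
eigenvalues, the exponent $\pi/\sqrt{\epsilon}$ is the one already given by
polynomial methods; compare \cite{CKNV,DaSaVa,RSS}.

The new content of Theorem \ref{two} lies in the values $a>0$. The two functions
$a\pm 2\sqrt{k-1-a}$ are continuous and strictly increasing on $[0,k-2]$, and
the larger one runs from $2\sqrt{k-1}$ to $k$. Applying the theorem with a
slightly larger $a$ and a sufficiently small $\epsilon$, we obtain the following
result on the least eigenvalues.
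\begin{cor}\label{cortwo}
Let $0\leq a<k-2$, and let $X_{1},X_{2},\dots$ be $k$-regular graphs whose
orders tend to infinity. Suppose that for every $\delta>0$, only $o(|X_{i}|)$
eigenvalues of $X_{i}$ exceed $a+2\sqrt{k-1-a}+\delta$. Then for every
$\epsilon>0$ there is $c>0$ such that, for all large $i$, at least $c|X_{i}|$
eigenvalues of $X_{i}$ are less than $a-2\sqrt{k-1-a}+\epsilon$. In particular,
for every fixed $l$,
\begin{equation*}
\limsup_{i\rightarrow\infty}\mu_{l}(X_{i})\leq a-2\sqrt{k-1-a}.
\end{equation*}
\end{cor}

The case $a=0$ also follows from the work of Ab\'{e}rt, Glasner and Vir\'{a}g
\cite{AGV}, and for Ramanujan graphs it is \cite[Theorem 1.6]{MTWZ}. For $a>0$,
the best earlier bounds that we know are those of \cite[Theorems 1.4 and
1.5]{MTWZ}. If $\lambda_{l+1}(X_{i})\rightarrow\lambda$ and
$\mu_{l}(X_{i})\rightarrow\mu$, they give
\begin{gather}
(k+2\sqrt{k-1})(k-\lambda)\leq(k-2\sqrt{k-1})(k-\mu),\label{old1}\\
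(\sqrt{k-1}+2)\lambda-(\sqrt{k-1}-2)\mu\geq 4(k-1)\qquad(k\geq 5).\label{old2}
\end{gather}
For $2\sqrt{k-1}\leq\lambda<k$, Corollary \ref{cortwo} says instead that
\begin{equation*}
\sqrt{k-\mu}-\sqrt{k-\lambda}\geq 2.
\end{equation*}
At the point $\lambda=a+2\beta$, $\mu=a-2\beta$, where $\beta=\sqrt{k-1-a}$,
relations \eqref{old1} and \eqref{old2} both reduce to $\beta\leq\sqrt{k-1}$.
So our bound is strictly stronger than both of them whenever
$2\sqrt{k-1}<\lambda<k$. For example, if $k=12$ and $\lambda=8$, they allow
$\mu=-1.9$, while Corollary \ref{cortwo} gives $\mu\leq-4$.

\section{A stronger theorem when the least eigenvalues are close to zero}

The threshold $a-2\sqrt{k-1-a}$ stops being optimal once $a$ is larger than
about $\sqrt{k}$. We always have $-k/(a+1)\leq a-2\sqrt{k-1-a}$, with equality
only when $(a+1)(a+2)=k$. Beyond that value of $a$, the smaller number takes
over.
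\begin{thm}\label{second}
Let $k\geq 50$, and let $a$ be a real number with $0\leq a\leq k-2$ and
$(a+1)(a+2)>k$. For every $\epsilon>0$ there is $c=c(\epsilon,k,a)>0$ such that
every $k$-regular graph $X$ has at least $c|X|$ eigenvalues outside the interval
\begin{equation*}
\left[-\frac{k}{a+1},\ a+(2-\epsilon)\sqrt{k-1-a}\right].
\end{equation*}
\end{thm}

Here we have to average over the centres of the balls. As in \cite{AGV}, we do
this in a local limit, using the following standard result of Benjamini and
Schramm \cite{BS} (see also \cite{AL}). Every sequence of finite $k$-regular
graphs has a subsequence for which there is a random rooted connected
$k$-regular graph $(Y,o)$, possibly infinite, with two properties. First, for
every $r$, the rooted ball of radius $r$ around a uniformly random vertex
converges in distribution to $B_{r}(o)$. Second, $(Y,o)$ satisfies the
\emph{mass transport principle}
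\begin{equation}\label{mtp}
\E\sum_{v}F(o,v)=\E\sum_{v}F(v,o)
\end{equation}
for every nonnegative Borel function $F(u,v)$ of the isomorphism class of
$(Y,u,v)$. By linearity, \eqref{mtp} also holds for signed $F$ when
$\E\sum_{v}|F(o,v)|<\infty$.

In the next three lemmas, $s$ and $t$ are real numbers with $1\leq t<s$ and
$k=s(t+1)$, and
\begin{equation*}
m=t+1,\qquad\beta=\sqrt{st},\qquad\gamma=\beta/s,\qquad
\Lambda=s-1+2\beta=k-(\beta-1)^{2}.
\end{equation*}
We assume that $(Y,o)$ satisfies \eqref{mtp} and that the spectrum of $A=A(Y)$
almost surely lies in $[-m,\lambda_{0}]$, where $\lambda_{0}<\Lambda$ is a
constant. In particular, $Y$ is infinite. We fix $\lambda$ with
$\lambda_{0}<\lambda<\Lambda$.

For vertices $u$ and $v$, let $p(u,v)$ and $b(u,v)$ be the numbers of neighbours
of $v$ whose distance from $u$ is $d(u,v)-1$ and $d(u,v)+1$, respectively. Put
\begin{equation*}
\omega(u,v)=s^{-2d(u,v)},\qquad \xi(u,v)=k-b(u,v)-s\,p(u,v).
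\end{equation*}
Since $k+m=(s+1)(t+1)<(s+1)^{2}$, we can apply Lemma \ref{pivots}(ii) with a
fixed $\tau<s+1$. It shows that $\sum_{v}\omega(u,v)$ is bounded by a constant.
Hence all the sums below converge absolutely. For a bounded function $f$ of
pairs of vertices, let $f^{*}(u,v)=f(v,u)$ and
\begin{equation*}
\langle f\rangle=\E\sum_{v\neq o}\omega(o,v)f(o,v),\qquad
[f]=\E\sum_{w\sim o}f(o,w).
\end{equation*}
By \eqref{mtp}, $\langle f^{*}\rangle=\langle f\rangle$ and $[f^{*}]=[f]$. We
write
\begin{equation*}
\Phi=\langle 1\rangle>0,\qquad
\Omega=\langle p-1\rangle=\langle p^{*}-1\rangle\geq 0.
\end{equation*}
For $u\sim w$, define the \emph{cone} $C(u,w)=\{v:d(u,v)=d(w,v)+1\}$ and
\begin{gather*}
(\C f)(u,w)=\sum_{v\in C(u,w)}\omega(u,v)f(u,v),\\
\psi(u,w)=\sum_{v\in C(u,w)}\omega(w,v)\geq 1,\qquad\chi=\sqrt{1-1/\psi}.
\end{gather*}
Thus $\psi=s^{2}\,\C 1$. A vertex $v\neq u$ lies in $C(u,w)$ for exactly
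$p(v,u)$ neighbours $w$ of $u$, so
\begin{equation}\label{cones}
[\C f]=\langle p^{*}f\rangle,\qquad [\psi]=s^{2}(\Phi+\Omega).
\end{equation}
In the extremal examples of the next section we have $\xi=0$, $\Omega=0$ and
$\chi=\gamma$. The lemmas measure how far $Y$ is from this situation.

\begin{lem}\label{bottom}
We have $\langle\xi^{2}\rangle\leq 2\beta^{2}\langle\xi\rangle$. In particular,
$\langle\xi\rangle\geq 0$.
\end{lem}
\begin{pf*}{Proof of Lemma \ref{bottom}}
Let $M=A+mI$ and let $g$ be the square-summable function
$g(v)=(-1/s)^{d(o,v)}$. With $b$, $p$ and $\xi$ evaluated at $(o,v)$,
\begin{equation*}
(Mg)(v)=\left(m+(k-b-p)-sp-\frac{b}{s}\right)g(v)=\frac{s+1}{s}\,\xi\,g(v).
\end{equation*}
This vanishes at $v=o$. The spectrum of $M$ lies in $[0,\Lambda+m]$, and
$\Lambda+m=s+t+2\beta\leq 2(s+t)\leq 2t(s+1)$ because $t\geq 1$. Hence
$\|Mg\|^{2}\leq 2t(s+1)\,g\cdot Mg$. Taking expectations gives the lemma.\qed
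\end{pf*}

\begin{lem}\label{top}
We have $(k-\lambda)\Phi\leq\left[\psi(\chi-1/s)^{2}\right]$.
\end{lem}
\begin{pf*}{Proof of Lemma \ref{top}}
Since $|f\cdot Af|\leq|f|\cdot A|f|$, we have $\|A\|\leq\lambda_{0}$. So the
Green function $G=(\lambda I-A)^{-1}=\sum_{j\geq 0}\lambda^{-j-1}A^{j}$ exists
and has positive entries. For $v\sim w$, put
\begin{equation*}
\rho_{u}(v,w)=\frac{G(u,w)}{G(u,v)},\qquad\zeta(v,w)=\rho_{v}(v,w).
\end{equation*}
The sum $\sum_{w\sim v}\rho_{u}(v,w)$ equals $\lambda$ if $v\neq u$ and is less
than $\lambda$ if $v=u$. Also, $\rho_{u}(w,v)=1/\rho_{u}(v,w)$. Hence all these
ratios lie in $[1/\lambda,\lambda]$.

We use a standard first-passage argument (see \cite{Woess}). Let $F(u,v)$ be the
sum of $\lambda^{-j}$ over all walks from $u$ that reach $v$ for the first time
at their last step, $j\geq 0$ being the length of the walk. Cutting walks at
their first visit to $v$ gives $G(u,v)=F(u,v)G(v,v)$ and
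$G(u,w)\geq F(u,v)G(v,w)$. Therefore
\begin{equation}\label{passage}
\rho_{u}(v,w)\geq\zeta(v,w)\qquad\mbox{for every }u.
\end{equation}

Now consider
\begin{equation*}
S=\E\sum_{v}\omega(o,v)\sum_{w\sim v}(1-\rho_{o}(v,w))=(k-\lambda)\Phi+[1-\zeta],
\end{equation*}
and group the terms by edges. Write $\rho=\rho_{o}(v,w)$. An edge $vw$ with
$d(o,v)=d(o,w)$ contributes $\omega(o,v)(2-\rho-1/\rho)\leq 0$. An edge with
$d(o,w)=d(o,v)+1$, that is, with $o\in C(w,v)$, contributes
$\omega(o,v)(1+s^{-2}-\rho-s^{-2}/\rho)$. The function
$\rho+s^{-2}/\rho$ has its minimum at $1/s$ and increases from there on. By
\eqref{passage}, this contribution is at most $\omega(o,v)H(v,w)$, where
\begin{equation*}
H=1+s^{-2}-z-s^{-2}/z,\qquad z=\max(\zeta,1/s).
\end{equation*}
Applying \eqref{mtp}, we get
\begin{equation*}
S\leq\E\sum_{v}\omega(o,v)\sum_{\substack{w\sim v\\ o\in C(w,v)}}H(v,w)
=\E\sum_{w\sim o}H(o,w)\sum_{u\in C(w,o)}\omega(u,o)=[H\psi^{*}].
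\end{equation*}
Thus $(k-\lambda)\Phi\leq[H\psi^{*}-1+z]$. By the inequality of the arithmetic
and geometric means,
\begin{align*}
H\psi^{*}-1+z&=(\psi^{*}-1)+\frac{\psi^{*}}{s^{2}}-(\psi^{*}-1)z
-\frac{\psi^{*}}{s^{2}z}\\
&\leq\left(\sqrt{\psi^{*}-1}-\frac{\sqrt{\psi^{*}}}{s}\right)^{2}
=\left(\psi(\chi-1/s)^{2}\right)^{*}.
\end{align*}
The lemma follows since $[f^{*}]=[f]$.\qed
\end{pf*}

\begin{lem}\label{variance}
Let $D=\psi(\gamma^{2}-\chi^{2})=1-(1-\gamma^{2})\psi$ and
$W=\psi(\gamma-\chi)^{2}$. Then
\begin{equation*}
[D]=\langle\xi\rangle+k\Omega,\qquad
5[W]\leq 18\langle\xi\rangle+6(k+2s-2)\Omega.
\end{equation*}
\end{lem}
\begin{pf*}{Proof of Lemma \ref{variance}}
Counting the edges between consecutive spheres around $o$ in two ways gives
$k+\langle b\rangle=s^{2}\langle p\rangle$. Hence
$\langle\xi\rangle=k\Phi+k-(s^{2}+s)\langle p\rangle$. By \eqref{cones},
$[D]=k-(s^{2}-st)\langle p\rangle$. The difference is
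$k\langle p\rangle-k\Phi=k\Omega$, which proves the first relation.

Let $u\sim w$. Every vertex of $C(u,w)$ other than $w$ has a neighbour in
$C(u,w)$ which is closer to $u$, namely its predecessor on a shortest path from
$w$. It follows that $\C b\geq\psi-1$. Since $st\,\C 1=\gamma^{2}\psi$, we get
$D\geq\C(st-b)$. On pairs of distinct vertices we have $p\geq 1$ and
$b\leq k-1$, so $st-b\geq\xi$ and $st-b\geq 1-s$. Taking a convex combination of
these two bounds,
\begin{equation*}
st-b\geq\frac{\xi}{p^{*}}-(s-1)\left(1-\frac{1}{p^{*}}\right).
\end{equation*}
Put $P=\C(\xi/p^{*})$, $N=\C(1-1/p^{*})\geq 0$ and $Q=D-P$. We have shown that
$Q\geq-(s-1)N$, so $|Q|\leq Q+2(s-1)N$. By \eqref{cones},
$[P]=\langle\xi\rangle$ and $[N]=\Omega$. Thus $[Q]=k\Omega$ and
\begin{equation}\label{Q}
[\,|Q|\,]\leq(k+2s-2)\Omega.
\end{equation}
By the Cauchy--Schwarz inequality,
$P^{2}\leq\C(1/p^{*})\,\C(\xi^{2}/p^{*})\leq s^{-2}\psi\,\C(\xi^{2}/p^{*})$.
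Relation \eqref{cones} and Lemma \ref{bottom} now give
\begin{equation}\label{P}
[P^{2}/\psi]\leq s^{-2}\langle\xi^{2}\rangle\leq 2\gamma^{2}\langle\xi\rangle.
\end{equation}
Finally, let $\nu=(\gamma-\chi)/(\gamma+\chi)$. Then $|\nu|\leq 1$,
$W=\nu D$ and $W\geq\gamma^{2}\psi\nu^{2}$. Therefore
\begin{equation*}
5W=6\nu P+6\nu Q-W\leq 6\nu P-\gamma^{2}\psi\nu^{2}+6|Q|
\leq\frac{9P^{2}}{\gamma^{2}\psi}+6|Q|.
\end{equation*}
The second relation follows from \eqref{Q} and \eqref{P}.\qed
\end{pf*}

\begin{pf*}{Proof of Theorem \ref{second}}
Put $s=a+1$ and $t=k/s-1$. Then $t<s$, $m=k/(a+1)$, $\beta=\sqrt{k-1-a}$ and
$\Lambda=a+2\beta$. We may assume that $\epsilon<1$. Let
$\lambda_{0}=a+(2-\epsilon)\beta<\Lambda$.

If the theorem fails, there are $k$-regular graphs $X_{i}$ for which the
proportion of eigenvalues outside $[-m,\lambda_{0}]$ tends to $0$. Let $(Y,o)$
be the limit of a subsequence. By Lemma \ref{count}, for all $r$ and
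$\delta>0$, the proportion of balls of radius $r$ in $X_{i}$ with an eigenvalue
outside $(-m-\delta,\lambda_{0}+\delta)$ tends to $0$. So almost surely the
eigenvalues of all the balls $B_{r}(o)$ lie in $[-m,\lambda_{0}]$, and hence so
does the spectrum of $Y$. As $\lambda_{0}<k$, the graph $Y$ is infinite and
contains arbitrarily long induced paths. Their least eigenvalues tend to $-2$,
so $m\geq 2$, that is, $t\geq 1$. Lemmas \ref{bottom}--\ref{variance} therefore
apply.

From $2\gamma(\gamma-\chi)=(\gamma^{2}-\chi^{2})+(\gamma-\chi)^{2}$ and
$s\gamma=\beta$, we get the identity
\begin{equation*}
\psi\left(\chi-\frac{1}{s}\right)^{2}=\frac{(\beta-1)^{2}}{s^{2}}\,\psi
-\frac{\beta-1}{\beta}\,D+\frac{1}{\beta}\,W.
\end{equation*}
Substituting it in Lemma \ref{top} and using \eqref{cones}, we obtain
\begin{equation*}
(\Lambda-\lambda)\Phi\leq(\beta-1)^{2}\Omega-\frac{\beta-1}{\beta}[D]
+\frac{1}{\beta}[W].
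\end{equation*}
Since $k=\beta^{2}+s$, Lemma \ref{variance} gives
\begin{align}
5\beta(\Lambda-\lambda)\Phi
&\leq 5[W]-5(\beta-1)\bigl(\langle\xi\rangle+(s+\beta)\Omega\bigr)\notag\\
&\leq-(5\beta-23)\langle\xi\rangle-K\Omega,\label{final}
\end{align}
where $K=s(5\beta-23)-\beta^{2}-5\beta+12$.

We have $\beta^{2}=kt/(t+1)\geq k/2\geq 25$, so $5\beta-23>0$. We claim that
$K>0$ as well. If $\beta\geq 6.55$, then $s>\beta$ gives
$K>4\beta^{2}-28\beta+12>0$. If $5\leq\beta\leq 6.55$, then
$s\geq 50-\beta^{2}$ gives
\begin{equation*}
K\geq(50-\beta^{2})(5\beta-23)-\beta^{2}-5\beta+12.
\end{equation*}
This cubic is concave on $[5,6.55]$, equals $12$ at the left endpoint and
exceeds $5$ at the right one. This proves the claim. As $\langle\xi\rangle$ and
$\Omega$ are nonnegative, \eqref{final} now contradicts $\lambda<\Lambda$.\qed
\end{pf*}

This proof gives no explicit value of $c$. The assumption $k\geq 50$ is used
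only to determine the signs in \eqref{final}, and we do not know whether the
theorem holds for all smaller degrees.

It follows as before that, if $k\geq 50$ and $(a+1)(a+2)>k$, the number
$a-2\sqrt{k-1-a}$ in the conclusion of Corollary \ref{cortwo} can be replaced by
$-k/(a+1)$. In the other direction, applying Theorem \ref{second} with
$k/(a+1)$ slightly larger than $m$ gives an Alon--Boppana theorem for graphs
with a prescribed least eigenvalue.
\begin{cor}\label{corsecond}
Let $k\geq 50$, let $m\geq 2$ be a real number with $m(m-1)<k$, and let
$\Lambda=\frac{k}{m}-1+2\sqrt{k-\frac{k}{m}}$. Let $X_{1},X_{2},\dots$ be
$k$-regular graphs whose orders tend to infinity. Suppose that for every
$\delta>0$, only $o(|X_{i}|)$ eigenvalues of $X_{i}$ are less than $-m-\delta$.
Then for every $\epsilon>0$ there is $c>0$ such that, for all large $i$, at
least $c|X_{i}|$ eigenvalues of $X_{i}$ exceed $\Lambda-\epsilon$. In
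particular, for every fixed $l$,
\begin{equation*}
\liminf_{i\rightarrow\infty}\lambda_{l}(X_{i})\geq\Lambda.
\end{equation*}
\end{cor}

When $m$ is an integer and the edges of $X_{i}$ are partitioned into cliques of
order $k/m+1$, with $m$ of them through each vertex, we have
$\mu_{1}(X_{i})\geq-m$. In that case the last inequality is the bound of Feng
and Li \cite{FeLi} for regular hypergraphs. Corollary \ref{corsecond} shows that
the cliques are not needed. For example, if $k=60$ and $\mu_{1}(X_{i})\geq-3$,
it gives $\liminf\lambda_{2}(X_{i})>31.6$. The bound from Theorem \ref{two} is
less than $24.8$, and those from \eqref{old1} and \eqref{old2} are less than
$22.7$.

\section{Graphs attaining the bounds}

Let $J(k,a)$ be the closed interval whose right endpoint is $a+2\sqrt{k-1-a}$
and whose left endpoint is $a-2\sqrt{k-1-a}$ if $(a+1)(a+2)\leq k$ and
$-k/(a+1)$ otherwise. We say that a sequence of graphs $X_{i}$ is
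\emph{concentrated} on an interval if, for every open neighbourhood of that
interval, only $o(|X_{i}|)$ eigenvalues of $X_{i}$ lie outside it. The extremal
examples come from hypergraphs of large girth. Their limiting spectra are well
known (see \cite{FeLi,LiSole}), and we give a direct argument for the part that
we need.
\begin{thm}\label{sharp}
Let $s$ and $t$ be positive integers and let $k=s(t+1)$. Then there is a
sequence of $k$-regular graphs, with orders tending to infinity, which is
concentrated on $J(k,s-1)$.
\end{thm}
\begin{pf*}{Proof}
There are bipartite graphs of arbitrarily large girth in which the vertices on
one side, called points, have degree $t+1$ and those on the other side, called
lines, have degree $s+1$ \cite{FLSUW}. Take a sequence of them whose girths are
at least $6$ and tend to infinity. Let $X_{i}$ be the $k$-regular graph on the
points in which two points are adjacent if they lie on a common line. Let $T$ be
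the graph obtained in the same way from the biregular tree. For fixed $j$ and
large $i$, each vertex of $X_{i}$ is the origin of as many closed walks of
length $j$ as a vertex of $T$. Hence the eigenvalue distribution of $X_{i}$
converges weakly to a measure supported on the spectrum of $T$.

For a function $f$ on the points of the tree, let $(Rf)(L)$ be the sum of its
values on the line $L$. Then $\|Rf\|^{2}=f\cdot(A(T)+(t+1)I)f$. Fix an end of
the tree, and write $R=U+V$, where $(Uf)(L)$ is the value of $f$ at the point of
$L$ nearest to that end. Each point is the nearest point of $t$ of its lines,
and is one of the other $s$ points on exactly one line. So
$\|Uf\|=\sqrt{t}\,\|f\|$ and $\|Vf\|\leq\sqrt{s}\,\|f\|$, whence
\begin{equation*}
\max(\sqrt{t}-\sqrt{s},0)\,\|f\|\leq\|Rf\|\leq(\sqrt{t}+\sqrt{s})\,\|f\|.
\end{equation*}
The spectrum of $T$ therefore lies in $[s-1-2\sqrt{st},\,s-1+2\sqrt{st}]$ if
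$s\leq t$, and in $[-(t+1),\,s-1+2\sqrt{st}]$ if $s>t$. In both cases this
interval is $J(k,s-1)$.\qed
\end{pf*}

Suppose that $a+1$ is a proper divisor of $k$. By Theorem \ref{sharp}, the
thresholds in Theorem \ref{two} and Corollary \ref{cortwo} are optimal when
$(a+1)(a+2)\leq k$, and those in Theorem \ref{second} are optimal throughout its
range. Likewise, the threshold in Corollary \ref{corsecond} is optimal whenever
$m$ is an integer dividing $k$. For other values of $a$ we do not claim
optimality at a fixed degree, but the possible loss is of lower order.
\begin{cor}\label{corsharp}
Fix $C>0$. For all large $k$ and every real $a$ with $0\leq a\leq C\sqrt{k}$,
some sequence of $k$-regular graphs, with orders tending to infinity, is
concentrated on an interval obtained from $J(k,a)$ by moving each endpoint
outwards by $O(k^{1/4})$.
\end{cor}
\begin{pf*}{Proof}
Let $s=\lfloor a\rfloor+1$, $t=\lfloor k/s\rfloor-1$ and $k'=k-s(t+1)$, so that
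$0\leq k'<s$. Since $st=k-O(\sqrt{k})$, we have
$s-1\pm 2\sqrt{st}=a\pm 2\sqrt{k-1-a}+O(1)$. If $s>t$, then
$k<s(s+1)\leq(a+1)(a+2)$ and $t+1\leq k/s=k/(a+1)+O(1)$. In either case,
$J(k-k',s-1)$ lies within distance $O(1)$ of $J(k,a)$.

Take the graphs of Theorem \ref{sharp} for these $s$ and $t$, and form their
Cartesian products with $k'$-regular graphs concentrated on
$[-2\sqrt{k'},2\sqrt{k'}]$. For the latter we can use $K_{1}$ or $K_{2}$ if
$k'\leq 1$, and graphs of growing girth otherwise. The products are $k$-regular,
their eigenvalues are the sums of eigenvalues of the factors, and
$2\sqrt{k'}=O(k^{1/4})$.\qed
\end{pf*}

Alon and Wei \cite{AW} found the limit points of $\lambda_{2}$, and those of
$\mu_{1}$ for growing oddgirth, treating each end of the spectrum separately.
The results above describe how the two ends constrain each other. For fixed
$0<\alpha\leq 2$, let $\Lambda_{k}(\alpha)$ be the infimum of all $\lambda$ such
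that some sequence of $k$-regular graphs is concentrated on
$[-\alpha\sqrt{k},\lambda]$. Theorems \ref{two} and \ref{second} and Corollary
\ref{corsharp} give
\begin{equation*}
\lim_{k\rightarrow\infty}\frac{\Lambda_{k}(\alpha)}{\sqrt{k}}=
\begin{cases}
4-\alpha & \mbox{if }1\leq\alpha\leq 2,\\
2+1/\alpha & \mbox{if }0<\alpha\leq 1.
\end{cases}
\end{equation*}

\end{document}
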